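\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bo}{\mathring{B}}

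\title[Local foliations without smallness assumptions]{Local foliations by critical surfaces of the Hawking energy without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pe\~nuela Diaz constructed a foliation by area constrained critical spheres of the Hawking energy around a nondegenerate critical point of $\Sc+\frac35(\tr k)^2+\frac15|k|^2$, under a smallness condition on $k$, and proved that it is unique among foliations whose Hawking functional is close to $4\pi$. We show that the foliation exists without the smallness condition, and that it is the only local foliation by such spheres with monotone area. No energy bound is required, which is new even for Willmore spheres. For families that need not foliate we prove uniqueness below the energy $8\pi$. By constructing small Willmore dumbbells we show that this threshold is sharp, as expected by Laurain and Mondino.
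\end{abstract}
\maketitle

\section{Introduction and Results}

Hawking's quasi local energy \cite{Haw} gives useful information only when it is evaluated on well chosen surfaces, and a natural choice is given by its own critical points at fixed area. Let $(M,g,k)$ be an initial data set, that is, a smooth Riemannian $3$-manifold with a smooth symmetric $2$-tensor $k$. For a closed surface $\Sigma\subset M$ with mean curvature $H$ and $P=\tr_\Sigma k$, the Hawking energy and the Hawking functional are
\[
\mathcal E(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac{\HH(\Sigma)}{4\pi}\Big),\qquad \HH(\Sigma)=\frac14\int_\Sigma H^2-P^2\,d\mu .
\]
An embedded sphere that is critical for $\HH$ at fixed area will be called a \emph{Hawking sphere}. When $k=0$, $\HH$ is the Willmore functional $\WW=\frac14\int H^2d\mu$ and these are the area constrained Willmore spheres. The position of small Hawking spheres is governed by the function
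\[
f=\Sc+\tfrac35(\tr k)^2+\tfrac15|k|^2 .
\]
The first part of the paper treats foliations by Hawking spheres, and the second treats arbitrary sequences of them that shrink to a point.

\subsection{Foliations}
Ye \cite{Ye} foliated a punctured neighbourhood of a nondegenerate critical point of $\Sc$ by constant mean curvature spheres. The analogue for area constrained Willmore spheres is due to Lamm, Metzger and Schulze \cite{LMS} and to Ikoma, Malchiodi and Mondino \cite{IMM}. In \cite{IMM} the foliation is shown to be unique among those that are parametrized by area and satisfy $\sup\WW<8\pi$.

For general $k$, Friedrich \cite{Fri} proved that Hawking spheres with $\HH\le4\pi+\epsilon_0^2$, for a small $\epsilon_0$, can concentrate only at critical points of $f$. Pe\~nuela Diaz \cite{PD} obtained a foliation around a nondegenerate critical point $p$ of $f$ provided that
\begin{equation}\label{small}
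C\,|(\nabla^2f)^{-1}|\,|k|\,|\nabla k|\,(|k|^2+|\Ric|)<1\quad\text{at }p,
\end{equation}
and proved its uniqueness under the assumption $\HH<4\pi+\epsilon_0^2$. Condition \eqref{small} is used there to bound the initial velocity of the centres of the spheres. We will see in Theorem \ref{exist} that this velocity is always zero.

\begin{theorem*}
Around every nondegenerate critical point of $f$ there is a smooth local foliation by Hawking spheres $S_r$ with $|S_r|=4\pi r^2$.
\end{theorem*}

The energy assumption in the uniqueness statement can be removed as well (Theorem \ref{uniq}).

\begin{theorem*}
Let $\{\Sigma_s\}$ be a local foliation around $p$ by Hawking spheres. Suppose that the area is monotone along the foliation, or that $\liminf_{s\to0}\HH(\Sigma_s)<\infty$. Then the leaves become round and $\nabla f(p)=0$. If $\nabla^2f(p)$ is nondegenerate, the foliation coincides near $p$ with $\{S_r\}$.
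\end{theorem*}

Thus for foliations parametrized by area, which are the ones considered in \cite{IMM} and in the uniqueness proof of \cite{PD}, uniqueness holds with no further hypothesis. The same is true for foliations with $H>0$. The one case we cannot exclude is a foliation along which $\HH\to\infty$ while the area fails to be monotone arbitrarily close to $p$. Nondegeneracy cannot be dropped from the existence theorem, even at a strict maximum of $f$ (Remark \ref{degenerate}).

The main step is a curvature estimate for foliations by Hawking spheres. For constant mean curvature foliations, such estimates were obtained by blow-up by Meeks, P\'erez and Ros \cite{MPR}. Our equation has fourth order, so neither the maximum principle nor stability is available. We use a flux instead: if one leaf had a neck, the flux of the leaves next to it would be a continuous function with a gap in its range.

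\subsection{The threshold $8\pi$}
Laurain and Mondino \cite{LauMon} proved that shrinking area constrained Willmore spheres with $\limsup\WW<8\pi$ become round, and they expected this bound to be sharp. We extend their result to arbitrary $k$, improving the bound $4\pi+\epsilon_0^2$ of \cite{Fri,PD}, and we confirm their expectation (Theorems \ref{below} and \ref{dumb}).

\begin{theorem*}
$(i)$ Hawking spheres that converge to $p$ with $\limsup\HH<8\pi$ become round, and $\nabla f(p)=0$. If $\nabla^2f(p)$ is nondegenerate, they eventually belong to $\{S_r\}$.

$(ii)$ There are data with $k=0$ and embedded area constrained Willmore spheres that converge to a nondegenerate critical point of $f$, satisfy $\WW\to8\pi$, and converge after rescaling to two tangent spheres.
\end{theorem*}

So the previous uniqueness theorem really depends on the surfaces forming a foliation. A preprint of Huang \cite{Hua} states, for $k=0$, that embedded area constrained Willmore spheres with bounded energy concentrate only at critical points of $\Sc$. That statement locates the limit point, is consistent with $(ii)$, and is not used here. Catenoidal necks in a different constrained Willmore problem were found by Kuwert and Li \cite{KL}.

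\section{Foliations}

\subsection{Preliminaries and setting}
We write $\nu$ for the outward normal, $B=\nabla\nu$ for the second fundamental form and $\Bo$ for its traceless part, so that $H=\tr B$. A Hawking sphere satisfies, for some $\lambda\in\R$,
\begin{equation}\label{var}
\delta\HH=\tfrac\lambda2\,\delta|\Sigma|\qquad\text{for all variations.}
\end{equation}
The corresponding Euler Lagrange equation \cite{Fri,PD} is
\begin{equation}\label{EL}
\begin{split}
0={}&\lambda H+\Delta H+H|\Bo|^2+H\Ric(\nu,\nu)+\tfrac12HP^2\\
&+P\big(\nabla_\nu\tr k-\nabla_\nu k(\nu,\nu)\big)-2\diver_\Sigma\big(P\,k(\cdot,\nu)^\top\big).
\end{split}
\end{equation}
The terms containing $k$ have the form $k*k*B+k*\nabla k$.

We fix normal coordinates $x$ at $p$, denote coordinate balls about the origin by $\Ba_\rho$, and work in the small ball $\Ba_{\rho_0}$ of Lemma \ref{apriori}. Given $x_j\to p$ and $\kappa_j\to\infty$, the \emph{blow-up} at $(x_j,\kappa_j)$ consists of the data $(\kappa_j^2g,\kappa_jk)$ in the coordinates $\kappa_j(x-x_j)$. These data converge locally smoothly to $(\delta,0)$, and $\lambda$ is replaced by $\kappa_j^{-2}\lambda$. The facts about blow-up limits that we need are collected in the appendix.

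\begin{definition}
A \emph{local foliation around $p$} is a diffeomorphism $\Sp\times(0,s_0)\to U\setminus\{p\}$, with $U$ a neighbourhood of $p$, whose leaves $\Sigma_s$ converge to $p$ as $s\to0$. A sequence of spheres converging to $p$ \emph{becomes round} if every subsequence has a further subsequence that, after a blow-up, converges smoothly to a round sphere.
\end{definition}

The leaves of a local foliation are nested and enclose $p$. Hence $d(s)=\max_{\Sigma_s}|x|$ is continuous and increasing for small $s$, and $d(s)\le C\diam\Sigma_s$.

\subsection{Foliation construction}
We use a variational Lyapunov--Schmidt reduction, as in \cite{PX,IMM}. The parity of individual terms of the expansion is exploited in \cite{Ye,LMS,PD}. Here we allow negative radii, which turns parity into an exact symmetry.

Extend the coordinate frame at $p$ to a smooth orthonormal frame $e_i$. For $q$ near $p$ put $\Psi_{r,q}(y)=\exp_q(ry^ie_i(q))$. For $\varphi\in\mathcal C^{4,\frac12}(\Sp)$ put $S_\varphi=\{(1+\varphi(x))x:x\in\Sp\}$.

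\begin{lemma}\label{reduction}
There are smooth functions $\varphi(r,q)=\OO(r^2)$ on $\Sp$ and a smooth function $F(r,q)$, defined for $(r,q)$ near $(0,p)$, such that the spheres $S(r,q)=\Psi_{r,q}(S_{\varphi(r,q)})$, $r>0$, have the following properties.

$(i)$ $|S(r,q)|=4\pi r^2$ and $\HH(S(r,q))=4\pi-\frac{2\pi}3r^2F(r,q)$.

$(ii)$ $F(-r,q)=F(r,q)$ and $F(0,q)=f(q)$.

$(iii)$ $S(r,q)$ is a Hawking sphere if and only if $d_qF(r,q)=0$.
\end{lemma}

\begin{proof}
Let $g^q_{ij},k^q_{ij}$ be the components of $g,k$ in the normal coordinates at $q$. The rescaled data
\[
g_{r,q}(y)=g^q_{ij}(ry)\,dy^idy^j,\qquad k_{r,q}(y)=r\,k^q_{ij}(ry)\,dy^idy^j
\]
depend smoothly on $(r,q)$, also for $r\le0$. For $r>0$ they equal $r^{-2}\Psi_{r,q}^*g$ and $r^{-1}\Psi_{r,q}^*k$. Let $\HH_{r,q}(\varphi)$ and $\mathcal A_{r,q}(\varphi)$ be the Hawking functional and the area of $S_\varphi$ for these data, and denote their $L^2(\Sp)$ gradients by a prime. We solve
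\begin{equation}\label{LS}
\HH_{r,q}'(\varphi)-\beta\mathcal A_{r,q}'(\varphi)=\langle b,x\rangle,\qquad\mathcal A_{r,q}(\varphi)=4\pi,\qquad\int_{\Sp}\varphi\,x\,d\mu=0
\end{equation}
for $(\varphi,\beta,b)\in\mathcal C^{4,\frac12}(\Sp)\times\R\times\R^3$. At $r=0$ we have the solution $(0,0,0)$, and the linearization of the first two equations is
\[
(\dot\varphi,\dot\beta,\dot b)\mapsto\Big(\tfrac12\Delta(\Delta+2)\dot\varphi-2\dot\beta-\langle\dot b,x\rangle,\ 2\int_{\Sp}\dot\varphi\,d\mu\Big).
\]
The kernel and cokernel of $\Delta(\Delta+2)$ are spanned by $1,x^1,x^2,x^3$. So on the subspace $\int\dot\varphi\,x\,d\mu=0$ this map is an isomorphism onto $\mathcal C^{0,\frac12}(\Sp)\times\R$. The implicit function theorem gives a unique small solution, which is smooth in $(r,q,x)$ by elliptic regularity. Since $g_{r,q}=\delta+\OO(r^2)$ and $k_{r,q}=\OO(r)$ enters quadratically, $\varphi$ and its $q$-derivatives are $\OO(r^2)$.

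Let $\sigma(y)=-y$. Then
\[
g_{-r,q}=\sigma^*g_{r,q},\qquad k_{-r,q}=-\sigma^*k_{r,q},
\]
and $\HH$ does not depend on the sign of $k$. By uniqueness, $\varphi(-r,q)=\varphi(r,q)\circ\sigma$. Therefore $G(r,q)=\HH_{r,q}(\varphi(r,q))$ is even in $r$.

Both $\HH'_{r,q}(0)$ and $\varphi$ are $\OO(r^2)$, so $G=\HH_{r,q}(0)+\OO(r^4)$. On the unit sphere, with respect to the rescaled data,
\begin{gather*}
H=2-\tfrac{r^2}3\Ric_q(x,x)+\OO(r^3),\qquad d\mu=\big(1-\tfrac{r^2}6\Ric_q(x,x)+\OO(r^3)\big)d\mu_{\Sp},\\
P=r\big(\tr k_q-k_q(x,x)\big)+\OO(r^2).
\end{gather*}
Using $\int_{\Sp}(\tr k-k(x,x))^2d\mu=\frac{8\pi}5(\tr k)^2+\frac{8\pi}{15}|k|^2$ we get $G=4\pi-\frac{2\pi}3r^2f(q)+\OO(r^3)$. This defines $F$ and proves $(i)$ and $(ii)$.

If $S(r,q)$ is a Hawking sphere then $d_qG=0$, because varying $q$ preserves the area. Conversely, move $q$ with velocity $v^ie_i$ and write the resulting spheres as radial graphs in the fixed chart $\Psi_{r,q}$. Their radial velocity is $r^{-1}\langle v,x\rangle+\OO(|v|)$, so \eqref{LS} gives
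\[
r\,d_qG(v)=\tfrac{4\pi}3\langle b,v\rangle+\OO(r|b||v|).
\]
For small $r$, $d_qG=0$ therefore forces $b=0$. Then \eqref{var} holds with $\lambda=2\beta/r^2$.
\end{proof}

\begin{theorem}\label{exist}
Let $p$ be a nondegenerate critical point of $f$. Then there is a local foliation $\{S_r:0<r<r_0\}$ around $p$ by Hawking spheres of area $4\pi r^2$. The leaf $S_r$ is a normal graph of height $\OO(r^3)$ over a geodesic sphere of radius $r$ whose centre is at distance $\OO(r^2)$ from $p$. Moreover,
\[
\lambda=-\tfrac13f(p)+\OO(r^2),\qquad\mathcal E(S_r)=\tfrac1{12}f(p)\,r^3+\OO(r^5).
\]
\end{theorem}

\begin{proof}
Since $F(0,\cdot)=f$, the equation $d_qF(r,q)=0$ has a unique solution $q(r)$ near $p$ for small $|r|$. It is smooth and $q(0)=p$. As $F$ is even in $r$, so is $q$, and thus $q'(0)=0$.

Put $S_r=S(r,q(r))$. In the normal coordinates at $p$ this sphere is parametrized by $r\,\Xi(r,x)$, where $\Xi$ is smooth up to $r=0$ and $\Xi(0,x)=x+q'(0)=x$. In polar coordinates the parametrization reads
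\[
(r,x)\mapsto\big(r|\Xi|,\ \Xi/|\Xi|\big).
\]
This map is the identity on $\{0\}\times\Sp$ and has invertible differential there. It is therefore a diffeomorphism between neighbourhoods of $\{0\}\times\Sp$, so the $S_r$ form a local foliation. The expansions follow from $F(r,q(r))=f(p)+\OO(r^2)$, Lemma \ref{reduction}$(i)$ and $\frac d{dr}\HH(S_r)=4\pi r\lambda$.
\end{proof}

\subsection{Uniqueness and nonexistence}
We first reduce uniqueness to roundness.

\begin{lemma}\label{round}
Let $\Sigma_j$ be Hawking spheres that converge to $p$ and become round. Then $\nabla f(p)=0$. If $\nabla^2f(p)$ is nondegenerate, then $\Sigma_j=S_{r_j}$ for large $j$, where $|\Sigma_j|=4\pi r_j^2$.
\end{lemma}

\begin{proof}
We may pass to subsequences. There are $q_j'\to p$ such that $\Psi_{r_j,q_j'}^{-1}(\Sigma_j)$ converges smoothly to $\Sp$. For $|v|\le\frac14$ let $q=\Psi_{r_j,q'_j}(v)$. Then $\Psi_{r_j,q}^{-1}(\Sigma_j)=S_{\varphi_{j,v}}$, and $\varphi_{j,v}$ converges smoothly, uniformly in $v$, to
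\[
-\langle v,x\rangle+\sqrt{1-|v|^2+\langle v,x\rangle^2}-1 .
\]
The integral of this function against $x$ is $-\frac{4\pi}3v$. By degree theory there are $v_j\to0$ with $\int\varphi_{j,v_j}x\,d\mu=0$. Let $q_j\to p$ be the corresponding points.

The $\lambda_j$ are bounded by \eqref{lambda}, so $(\varphi_{j,v_j},r_j^2\lambda_j/2,0)$ is a small solution of \eqref{LS}. Hence $\Sigma_j=S(r_j,q_j)$ and $d_qF(r_j,q_j)=0$. In the limit we get $\nabla f(p)=0$. In the nondegenerate case $q_j=q(r_j)$.
\end{proof}

For the rest of this section $\{\Sigma_s\}$ is a local foliation around $p$ by Hawking spheres, restricted to the leaves in $\Ba_{\rho_0}$. We regard $|B|$ as a continuous function on the foliated region. For a compact interval $I$ we write $N_I=\bigcup_{s\in I}\Sigma_s$. The next lemma says that leaves cannot develop necks.

\begin{lemma}\label{noneck}
Suppose that $\WW(\Sigma_s)\le\Lambda$ for $s\in I_j$. Let $s_j\in I_j$ and $x_j\in\Sigma_{s_j}$ with $x_j\to p$ and $\kappa_j=|B|(x_j)\to\infty$. Assume that, after the blow-up at $(x_j,\kappa_j)$, there are $R_0$ and $R_j\to\infty$ such that

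$(a)$ $|B|$ is uniformly bounded on $\Sigma_{s_j}\cap\Ba_{R_j}$ and on $N_{I_j}\cap(\Ba_{R_j}\setminus\Ba_{R_0})$,

$(b)$ $|B|\to0$ uniformly on $\partial N_{I_j}\cap(\Ba_{R_j}\setminus\Ba_{R_0})$.

Then a subsequence of the blown up $\Sigma_{s_j}$ converges smoothly to a round sphere.
\end{lemma}

\begin{proof}
A subsequence of $\Sigma_{s_j}$ converges to a limit surface in $\R^3$, in the sense of the appendix. Let $L$ be the component through the base point, where $|B|=1$. After a translation, $0\notin L$. We show that every end $E$ of $L$ has residue $h(E)=0$ (see Lemma \ref{ends}). Lemma \ref{closeup} then shows that $L$ is a round sphere, and $L$ is the whole limit because $\Sigma_{s_j}$ is connected.

Suppose that $h=h(E)\ne0$, and let $\iota(x)=x/|x|^2$. After an orthogonal transformation, $\iota(E)$ is near $0$ the graph of a function $w$ with horizontal tangent plane at $0$, and $h>0$. Since $E$ is not flat, $(b)$ shows that $s_j$ is an interior point of $I_j$ for large $j$.

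Fix a small $\sigma<1/R_0$ and let $\sigma_j\to0$ slowly. Then $\iota(\Sigma_{s_j})$ contains an annulus $G_j$ that approximates the graph of $w$ in the shell $A_j=\{\sigma_j<|y|<\sigma\}$ and divides $A_j$ into two components. Let $T_j$ be the upper one. Choose $\chi\in\mathcal C_c^\infty(\Ba_\sigma)$ with $\chi=1$ on $\Ba_{\sigma/2}$. With $Y$ the Euclidean vector field \eqref{Y} of the inverted leaf, define
\[
\Phi_j(t)=-\int_{\iota(\Sigma_t)\cap T_j}\langle Y,\nabla\chi\rangle\,d\mu,\qquad t\in I_j\setminus\{s_j\}.
\]
We establish three properties of $\Phi_j$.

\emph{(1) $\Phi_j$ is continuous, and its one-sided limits at $s_j$ differ by $2\pi h+o(1)$ in absolute value.}
The integrand is smooth and supported in a compact part of $A_j$. The boundary of $T_j$ in $A_j$ is $G_j$, which meets no other inverted leaf. This gives continuity. For $t$ close to $s_j$, the part of $\iota(\Sigma_t)$ next to $G_j$ lies in $T_j$ when $t$ is on one side of $s_j$, and outside $T_j$ when $t$ is on the other side. All remaining parts contribute equally to the two limits. So the jump is, up to sign, $-\int_{G_j}\langle Y,\nabla\chi\rangle d\mu$. This tends to $2\pi h$ by Lemma \ref{ends}$(iii)$ and the divergence theorem.

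\emph{(2) $\Phi_j\to0$ at both endpoints of $I_j$.}
By $(b)$, the relevant parts of the boundary leaves subconverge to flat surfaces. Their inversions are umbilic, so $Y=0$ on them.

\emph{(3) For any $t_j\in I_j\setminus\{s_j\}$, every accumulation point of $\Phi_j(t_j)$ lies in $\{0\}\cup[2\pi h,\infty)$.}
The set $\iota(\Sigma_{t_j})\cap T_j$ is a union of components of $\iota(\Sigma_{t_j})\cap A_j$. By $(a)$ it subconverges to $\iota(L')$, where $L'$ is a possibly empty limit surface in $\{|x|>1/\sigma\}$. The surface $\iota(L')$ lies on or above the graph of $w$. For each end $E'$ of $L'$, the $\mathcal C^1$ surface $\iota(E')\cup\{0\}$ therefore has a horizontal tangent plane at $0$, and it is the graph of a function $w'\ge w$. Comparing means over circles by Lemma \ref{ends}$(ii)$ gives $h(E')\ge h$. By the divergence theorem, $\Phi_j(t_j)\to2\pi\sum_{E'}h(E')$, which proves (3).

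By (1), one of the one-sided limits of $|\Phi_j|$ at $s_j$ is at least $\pi h-o(1)$. By (2) and the intermediate value theorem, $|\Phi_j(t_j)|=\pi h/2$ for some $t_j$ on that side of $s_j$. This contradicts (3).
\end{proof}

Next we control the region between two leaves, however thin it is. For $I=[a,b]$ and $N=N_I$ let
\[
\tau(x)=\inf_{y\in\partial N}\Big(|x-y|+\frac1{|B|(y)}\Big).
\]
This function is positive and $1$-Lipschitz. On $N$ we have $\tau\le Cd(b)$, because $|B|\ge c/d(b)$ at the farthest point of $\Sigma_b$.

\begin{lemma}\label{shell}
For every $\Lambda$ there are $s_\Lambda,C_\Lambda>0$ with the following property. If $0<a<b\le s_\Lambda$ and $\WW(\Sigma_s)\le\Lambda$ for $s\in[a,b]$, then
\[
|B|\le C_\Lambda/\tau\quad\text{on }N,\qquad|\HH(\Sigma_a)-\HH(\Sigma_b)|\le C_\Lambda\,d(b)^2 .
\]
\end{lemma}

\begin{proof}
If the first estimate fails, there are such intervals $I_j=[a_j,b_j]$ with $b_j\to0$ and $m_j=\max_{N_{I_j}}|B|\tau_j\to\infty$. Let the maximum be attained at $x_j\in\Sigma_{s_j}$, and blow up with $\kappa_j=|B|(x_j)\to\infty$. In the new coordinates $\tau_j(0)=m_j$, so $\tau_j\ge m_j/2$ on $\Ba_{m_j/2}$. In this ball we therefore have $|B|\le2$ on $N_{I_j}$ and $|B|\le2/m_j$ on $\partial N_{I_j}$.

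By Lemma \ref{noneck}, $\Sigma_{s_j}$ subconverges to a round sphere. The leaf $\Sigma_{a_j}$ equals $\Sigma_{s_j}$ or is enclosed by it. So $\Sigma_{a_j}$ is a closed surface in a fixed ball with $|B|\le2/m_j$, which is impossible.

For the second estimate let $0<t\le d(b)$. The set $\{\tau<t\}$ lies in the $t$-neighbourhood of $\{y\in\partial N:|B|(y)>1/t\}$. By Lemmas \ref{regularity}$(ii)$ and \ref{apriori}, a $2t$-separated subset of the latter set has at most $C_\Lambda$ points. Thus $\operatorname{vol}\{\tau<t\}\le C_\Lambda t^3$. Since also $\operatorname{vol}N\le Cd(b)^3$, we get $\int_N\tau^{-1}dV\le C_\Lambda d(b)^2$.

Let $u>0$ be the lapse of the foliation, so that $dV=u\,d\mu\,ds$. Then
\[
\int_a^b\Big|\frac d{ds}|\Sigma_s|\Big|\,ds\le\int_a^b\!\!\int_{\Sigma_s}|H|u\,d\mu\,ds=\int_N|H|\,dV\le C_\Lambda d(b)^2 .
\]
The claim follows from \eqref{var} and the bound $|\lambda|\le C\Lambda^2$ of \eqref{lambda}.
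\end{proof}

\begin{theorem}\label{uniq}
Let $\{\Sigma_s\}$ be a local foliation around $p$ by Hawking spheres, and assume one of the following conditions:

$(a)$ $s\mapsto|\Sigma_s|$ is monotone for small $s$;

$(b)$ $\liminf_{s\to0}\HH(\Sigma_s)<\infty$.

Then every sequence of leaves with $s\to0$ becomes round, and $\nabla f(p)=0$. If $\nabla^2f(p)$ is nondegenerate, the foliation coincides near $p$ with that of Theorem \ref{exist}.
\end{theorem}

\begin{proof}
\emph{Step 1: $(a)$ implies $(b)$.} Put $\omega(s)=\log\HH(\Sigma_s)\ge1$ and $\alpha(s)=\log|\Sigma_s|$. By \eqref{var} and Lemma \ref{apriori},
\[
|\omega'|\le Cd(s)^2|\alpha'|,\qquad|\alpha-2\log d|\le C\omega .
\]
For large $n$ let $J_n$ be the interval on which $2^{-n-1}\le d\le2^{-n}$, and let $M_n=\max_{J_n}\omega$. As $\alpha$ is monotone,
\[
\osc_{J_n}\omega\le C4^{-n}\osc_{J_n}\alpha\le C4^{-n}M_n .
\]
The intervals $J_n$ and $J_{n-1}$ share an endpoint, so $(1-C4^{-n})M_n\le M_{n-1}$. Hence the $M_n$ are bounded.

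\emph{Step 2: $(b)$ implies that the energy is bounded.} Choose $\Lambda>4\liminf\HH(\Sigma_s)$, and then $b\le s_\Lambda$ with $\HH(\Sigma_b)<\Lambda/4$ and $C_\Lambda d(b)^2<\Lambda/4$. If $\HH\le\Lambda/2$ on some $[a,b]$, then $\WW\le\Lambda$ there, and Lemma \ref{shell} gives $\HH(\Sigma_a)<\Lambda/2$. By continuity, $\HH<\Lambda/2$ and $\WW\le\Lambda$ on all of $(0,b]$.

\emph{Step 3: the leaves become round.} For $x\ne p$ near $p$, apply Lemma \ref{shell} on $[a,b]$ with $d(a)\le|x|/2$. Then $\tau(x)\ge|x|/2$, so
\begin{equation}\label{curv}
|B|(x)\le C/|x| .
\end{equation}
Given $s_j\to0$, let $x_j$ be a point of maximal curvature $\kappa_j$ on $\Sigma_{s_j}$. Then $\kappa_j\to\infty$, and $\kappa_j|x_j|\le C$ by \eqref{curv}. Choose $a_j<s_j$ with $\kappa_jd(a_j)<1$ and put $I_j=[a_j,b]$.

After the blow-up, $p$ and $\Sigma_{a_j}$ lie in $\Ba_{R_0}$ with $R_0=C+1$. With $R_j=\sqrt{\kappa_j}$, condition $(a)$ of Lemma \ref{noneck} follows from \eqref{curv} and the choice of $x_j$. Condition $(b)$ holds because $\partial N_{I_j}$ does not meet $\Ba_{R_j}\setminus\Ba_{R_0}$. So the $\Sigma_{s_j}$ become round.

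Lemma \ref{round} now gives $\nabla f(p)=0$. In the nondegenerate case it shows that every small leaf is some $S_r$. The area of $\Sigma_s$ is continuous and tends to zero, so all small $r$ occur.
\end{proof}

\begin{remark}\label{degenerate}
A degenerate critical point need not carry a foliation. Near $0\in\R^3$ let $g=\delta$ and $k=\sqrt\psi\,\delta$, where
\[
\psi=1-x_1^2-x_2^2+x_1^2x_3-x_3^4 .
\]
Then $f=6\psi$ has a strict maximum at $0$, and $\HH=\WW-\int\psi\,d\mu$. Applying \eqref{var} to vertical translations gives $\int_\Sigma x_1^2\,d\mu=4\int_\Sigma x_3^3\,d\mu$ for every Hawking sphere. On an almost round sphere of radius $r$ enclosing $0$, the left side is at least $r^4$ and the right side is $\OO(r^5)$. By Theorem \ref{uniq}, no local foliation around $0$ by Hawking spheres satisfies $(a)$ or $(b)$.
\end{remark}

\section{The threshold $8\pi$}

We now drop the assumption that the spheres form a foliation.

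\begin{theorem}\label{below}
Let $\Sigma_j$ be Hawking spheres converging to $p$ with $\limsup\HH(\Sigma_j)<8\pi$. Then they become round and $\nabla f(p)=0$. If $\nabla^2f(p)$ is nondegenerate, then $\Sigma_j$ is a leaf of $\{S_r\}$ for large $j$.
\end{theorem}

\begin{proof}
By Lemma \ref{apriori}, the Euclidean energies satisfy $\limsup\WW^E(\Sigma_j)<8\pi$. Blow up at points of maximal curvature, and let $L$ be a component of a limit surface that is not flat. After a translation, $0\notin L$. By \eqref{density}, for almost every $\rho$,
\[
\frac{2|L\cap\Ba_\rho|}{\rho^2}\le\frac12\limsup\WW^E(\Sigma_j)+\frac1\rho\int_{\widehat L\cap\Ba_\rho}|H|\,d\mu,
\]
where $\widehat L$ is the whole limit. The last term tends to zero as $\rho\to\infty$, because $H\in L^2$ and the area grows at most quadratically. Each end contributes $2\pi$ to the limit of the left side, so $L$ has at most one end.

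If there is an end $E$, the divergence theorem on $\iota(L)$ and Lemma \ref{ends}$(iii)$ give $h(E)=0$. So in either case $L$ is a round sphere by Lemma \ref{closeup}, and Lemma \ref{round} applies.
\end{proof}

To show that $8\pi$ is sharp we use $g=e^{|x|^4/2}\delta$ on $\R^3$ and $k=0$. Here $f=\Sc=-20|x|^2+\OO(|x|^6)$ has a nondegenerate maximum at the origin.

\begin{theorem}\label{dumb}
For every small $\epsilon>0$ there are an embedded sphere of revolution $D_\epsilon$ with waist radius $\epsilon$ and a number $r_\epsilon>0$ such that $r_\epsilon D_\epsilon$ is an area constrained Willmore sphere in $(\R^3,e^{|x|^4/2}\delta)$. As $\epsilon\to0$, $D_\epsilon$ converges to the union of the unit spheres centred at $\pm e_3$, smoothly away from the origin, and
\[
\WW(r_\epsilon D_\epsilon)\to8\pi,\qquad r_\epsilon^4\log(1/\epsilon)\to\tfrac3{40}.
\]
\end{theorem}

\begin{proof}
Unless a metric is indicated, all quantities in this proof are Euclidean.

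\emph{Step 1: the equation.} Let $g_\eta=e^{2u}\delta$ with $u=\eta|x|^4/4$. The dilation by $r$ pulls $g$ back to $r^2g_{r^4}$. So we look for critical points of $\WW_{g_\eta}-\beta|\cdot|_{g_\eta}$ with $\eta>0$ and $\beta$ small. We have $H_{g_\eta}=e^{-u}(H+2\partial_\nu u)$ and $\int H\partial_\nu u\,d\mu=\int\diver_\Sigma\nabla u\,d\mu$. Hence this functional equals $\WW+\int\ell(x,\nu)\,d\mu$, where
\[
\ell=\eta\big(4|x|^2-2\langle x,\nu\rangle^2\big)+\eta^2|x|^4\langle x,\nu\rangle^2-\beta e^{\eta|x|^4/2}.
\]
Its Euler Lagrange equation is
\begin{equation}\label{ELd}
\Delta H+H|\Bo|^2=\mathcal R,
\end{equation}
where $\frac12\mathcal R$ is the $L^2$ gradient of $\int\ell\,d\mu$. We can write $\mathcal R=a_0+a_1H+a_2*B$ with $a_i$ smooth in $(x,\nu,\beta,\eta)$. For bounded $x$ we have $|a_2|\le C|x|^2$, since the part of $\ell$ depending on $\nu$ is of this order. For now $\beta$ and $\eta$ are small parameters of either sign.

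Describe a surface of revolution about the $x_3$-axis by its profile $(\rho,z)$, with tangent $(\cos\theta,\sin\theta)$ and normal $\nu=(\sin\theta,-\cos\theta)$. Let $m=\rho\sin\theta$, and use the parameter $t$ with $dt=ds/\rho$, where $s$ is arclength. The principal curvatures are $m/\rho^2$ and $H-m/\rho^2$, and \eqref{ELd} becomes
\begin{equation}\label{ode}
\begin{gathered}
\dot\rho=\rho\cos\theta,\qquad\dot z=m,\qquad\dot\theta=\rho H-\sin\theta,\\
\ddot H=-\tfrac12H\Big(\rho H-\frac{2m}\rho\Big)^2+\rho^2\mathcal R .
\end{gathered}
\end{equation}
In particular, $\dot m=H\rho\dot\rho$.

\emph{Step 2: caps.} Consider solutions that are graphs over $0<\rho\le\rho_1$, with $(z,m,H,\dot H)\to(z_0,0,H_0,0)$ as $\rho\to0$. With $dt=d\rho/\sqrt{\rho^2-m^2}$, they are the solutions of
\[
m=\int_0H\rho\,d\rho,\qquad z=z_0+\int_0m\,dt,\qquad H=H_0+\int_0\!\int_0\rho^2\big(\mathcal R-H|\Bo|^2\big)\,dt\,dt,
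\]
where all integrals start at the axis. The map $H\mapsto m/\rho^2$ is bounded and linear on $\mathcal C^0[0,\rho_1]$, and the double integral gains a factor $\rho_1^2$. So for $|z_0|,|H_0|\le3$ and small $\rho_1$, the system is a contraction on $\{\|H\|_{\mathcal C^0}\le4\}$. Its unique solution, which we call a \emph{cap}, depends smoothly on $(z_0,H_0,\beta,\eta)$. It is smooth across the axis by elliptic regularity. Since $\ell$ is invariant under $x_3\mapsto-x_3$, reflection gives caps that open downwards.

\emph{Step 3: necks.} Let $c=-2/\log(1/\epsilon)$, and solve \eqref{ode} with
\[
(\rho,z,\theta,H,\dot H)=(\epsilon,0,\pi/2,c,0)\quad\text{at }t=0 .
\]
We estimate the solution for $t\ge0$ as long as $|H|\le4$ and $\rho\le\rho_1$. The constants are independent of $\epsilon,\beta,\eta$ and of the small number $\rho_1$.

Initially $\rho$ increases. While it does, $|m-\epsilon|\le2(\rho^2-\epsilon^2)$, and thus
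\[
\dot\rho^2=\rho^2-m^2=(\rho^2-\epsilon^2)(1+\OO(\rho)).
\]
So $\rho$ keeps increasing, and $t=\operatorname{arccosh}(\rho/\epsilon)+\OO(\rho)$. It follows that
\[
\rho=\epsilon\cosh t\,(1+\OO(\rho)),\qquad z=\OO(\epsilon t+\rho^2)=\OO(\rho).
\]
As $|B|\le C(1+\epsilon/\rho^2)$ and $|a_2|\le C\rho^2$, the term $\mathcal R$ is bounded. The last equation in \eqref{ode} becomes
\[
\ddot H+2\sech^2t\;H=\OO(\epsilon+\rho^2).
\]
The homogeneous equation has the solutions $\tanh t$ and $1-t\tanh t$. The kernel for variation of constants is
\[
\tanh t-\tanh t'+(t-t')\tanh t\tanh t',\qquad0\le t'\le t .
\]
It is bounded by $1+t-t'$ and has bounded $t$-derivative. Therefore
\begin{equation}\label{neck}
H=c(1-t\tanh t)+\OO\big(\epsilon(1+t)^2+\rho^2\big),\qquad\dot H=\OO\big(|c|+\epsilon(1+t)+\rho^2\big).
\end{equation}
If we fix $\rho_1$ small, then $t\le\log(1/\epsilon)$, and \eqref{neck} gives $|H|\le3$ for small $\epsilon$. Hence the solution reaches $\rho=\rho_1$.

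For fixed $\rho$ we have $t/\log(1/\epsilon)\to1$ as $\epsilon\to0$. So every limit is a solution on $(0,\rho_1]$ with $z,\,m,\,H-2,\,\dot H=\OO(\rho^2)$. By Step 2, the necks converge away from the axis to the cap with $z_0=0$ and $H_0=2$, uniformly in $(\beta,\eta)$.

Moreover, $z>0$ for $t>0$. Indeed, $m\ge\epsilon-2\rho^2>0$ for $\rho\le\sqrt\epsilon/2$. For larger $\rho$, \eqref{neck} gives $H\ge1-o(1)-C\rho_1^2>0$, so $m$ increases.

\emph{Step 4: matching.} Let $S$ be the unit sphere centred at $e_3$. For $(z_0,H_0,\beta,\eta)$ near $(2,2,0,0)$, continue two solutions until they cross the plane $z=1$: the neck, and the downward cap with pole at height $z_0$ and mean curvature $H_0$ at the pole. Let $\mathcal M_\epsilon(z_0,H_0,\beta,\eta)\in\R^4$ be the difference of their data $(\rho,\theta,H,\dot H)$ on this plane, both profiles being oriented upwards. Define $\mathcal M_0$ in the same way, with the limit cap of Step 3 in place of the neck. Then $\mathcal M_\epsilon$ is continuous and converges uniformly to $\mathcal M_0$. The map $\mathcal M_0$ is smooth and vanishes at $(2,2,0,0)$, where the two pieces form $S$.

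We claim that its differential there is injective. A kernel element $(\delta z_0,\delta H_0,\delta\beta,\delta\eta)$ gives normal variations of the two hemispheres that agree to third order on the equator. Together they form a solution $\phi$ of $-\Delta(\Delta+2)\phi=\delta\mathcal R$ on $S$, with $\phi=(\Delta+2)\phi=0$ at the origin. So $\delta\mathcal R$ is orthogonal to $1$ and $\nu_3$. This means that $\int\delta\ell\,d\mu$ is stationary at $S$ among the spheres of radius $R$ and centre $ae_3$. On these spheres
\[
\int\delta\ell\,d\mu=4\pi R^2\Big(\delta\eta\,\big(\tfrac{10}3a^2+2R^2\big)-\delta\beta\Big).
\]
Differentiating in $a$ and $R$ at $a=R=1$ gives $\delta\eta=\delta\beta=0$. Then $\phi$ is a combination of $1$ and $\nu_3$, and the conditions at the origin force $\phi=0$. Hence $\delta z_0=\delta H_0=0$.

By degree theory, $\mathcal M_\epsilon$ has zeros converging to $(2,2,0,0)$. Each gives a smooth disc $D_\epsilon^+$ that solves \eqref{ELd} and is bounded by the waist. It is embedded and its interior lies in $\{z>0\}$, because the neck is a graph with $z>0$ and the remainder is close to $S$. The initial data at the waist are symmetric. So the union $D_\epsilon$ of $D_\epsilon^+$ and its mirror image is a smooth embedded sphere solving \eqref{ELd}. On the part of the neck with $\rho\le\rho'$, $H$ is bounded and the area is $2\pi\int\rho^2dt=\OO(\rho'^2)$. Hence $\WW_{g_\eta}(D_\epsilon)\to8\pi$.

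\emph{Step 5: the sign of $\eta$.} Integrating \eqref{divY} over $D^+_\epsilon$ gives
\[
\int_{D_\epsilon^+}\nu_3\mathcal R\,d\mu=-2\pi\big(c-\tfrac12\epsilon c^2\big).
\]
On the other hand, the first variation of $\int_{D_\epsilon^+}\ell\,d\mu$ under vertical translation has a boundary term of size $\OO(\epsilon)$. Thus
\[
\int_{D_\epsilon^+}\nu_3\mathcal R\,d\mu=2\int_{D^+_\epsilon}\partial_{x_3}\ell\,d\mu+\OO(\epsilon)=\big(\tfrac{160\pi}3+o(1)\big)\eta+\OO(\epsilon),
\]
where we used $\int_S(8x_3-4\langle x,\nu\rangle\nu_3)\,d\mu=\frac{80\pi}3$. It follows that $\eta\log(1/\epsilon)\to\frac3{40}$. In particular $\eta>0$, and we take $r_\epsilon=\eta^{1/4}$.
\end{proof}

\appendix
\section{Small surfaces and their blow-up limits}

The first lemma collects estimates of a known type; compare \cite{LM,LauMon,Fri}. We include the proof because we need their dependence on $\WW$. A superscript $E$ denotes quantities computed with the Euclidean metric of normal coordinates centred at $q$.

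\begin{lemma}\label{apriori}
There are $\rho_0,C>0$ such that every sphere $\Sigma\subset\Ba_{\rho_0}$ that lies within distance $d\le3\rho_0$ of a point $q\in\Ba_{\rho_0}$ satisfies
\begin{gather*}
|\Sigma|\le4d^2\WW,\qquad(\diam\Sigma)^2\le C|\Sigma|\WW,\qquad\int_\Sigma|B|^2+|B^E|^2\,d\mu\le C\WW,\\
|\HH-\WW|+|\WW^E-\WW|\le Cd^2\WW,\qquad3\pi\le\HH\le\WW\le2\HH .
\end{gather*}
If $\Sigma$ is a Hawking sphere, then also
\begin{equation}\label{lambda}
|\lambda|\,|\Sigma|\le Cd^2\WW\qquad\text{and}\qquad|\lambda|\le C\WW^2 .
\end{equation}
\end{lemma}

\begin{proof}
In normal coordinates at $q$ we have $\diver_\Sigma x\ge1$. So $|\Sigma|\le\int H\langle x,\nu\rangle d\mu\le2d\sqrt{\WW|\Sigma|}$. The Gauss equation and the Gauss--Bonnet theorem give $\int|B|^2d\mu\le4\WW+C|\Sigma|$. The comparisons follow from these bounds, from $|B-B^E|\le C(d+d^2|B|)$, and from $\WW^E\ge4\pi$. The diameter bound is then Simon's Euclidean estimate $(\diam\Sigma)^2\le C|\Sigma|\WW$ \cite[Lemma 1.1]{Sim}.

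Dilating $\Sigma$ by $t$ has the same effect on $\HH$ as replacing the data by $g_{ij}(tx)$ and $tk_{ij}(tx)$. At $t=1$ the variations of the data satisfy $\dot g=\OO(d^2)$, $\partial\dot g=\OO(d)$ and $\dot k=\OO(1)$. Hence
\[
\Big|\frac d{dt}\HH(t\Sigma)\Big|\le C\int_\Sigma d^2|B|^2+d|B|+1\,d\mu\le Cd^2\WW,\qquad\frac d{dt}|t\Sigma|\ge|\Sigma| .
\]
With \eqref{var} this proves the first bound in \eqref{lambda}. The second follows by taking $q\in\Sigma$ and $d=\diam\Sigma$.
\end{proof}

For a closed surface in $\R^3$, the first variation formula for the field $x/\max(|x|,\rho)^2$ gives Simon's identity \cite{Sim}: for almost every $\rho$,
\[
\frac{2|\Sigma\cap\Ba_\rho|}{\rho^2}+\int_{\Sigma\setminus\Ba_\rho}\frac{2\langle x,\nu\rangle^2}{|x|^4}\,d\mu=\int_\Sigma\frac{H\langle x,\nu\rangle}{\max(|x|,\rho)^2}\,d\mu .
\]
Young's inequality then yields, for any choice of origin,
\begin{gather}
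\frac{|\Sigma\cap\Ba_\rho|}{\rho^2}+\int_\Sigma\frac{\langle x,\nu\rangle^2}{|x|^4}\,d\mu\le C\WW,\label{mono}\\
\frac{2|\Sigma\cap\Ba_\rho|}{\rho^2}\le\frac\WW2+\frac1\rho\int_{\Sigma\cap\Ba_\rho}|H|\,d\mu .\label{density}
\end{gather}

\begin{lemma}\label{regularity}
Let $\Sigma\subset\Ba_{\rho_0}$ be a Hawking sphere with $\WW\le\Lambda$, let $y\in\Sigma$ and $0<t\le1$, and write $\Ba_t(y)$ for the ball about $y$.

$(i)$ If $|B|\le K/t$ on $\Sigma\cap\Ba_t(y)$, then $|\nabla^nB|\le C(n,K,\Lambda)\,t^{-n-1}$ on $\Sigma\cap\Ba_{t/2}(y)$.

$(ii)$ If $|B|(y)\ge1/t$, then $\int_{\Sigma\cap\Ba_t(y)}|B|^2d\mu\ge\epsilon_1(\Lambda)>0$.

The same statements hold, for all $t>0$, for Willmore surfaces properly immersed in a Euclidean ball $\Ba_t(y)$.
\end{lemma}

\begin{proof}
Rescale so that $t=1$. Locally the surface is a graph with bounded $\mathcal C^{1,1}$ norm. By \eqref{EL} and \eqref{lambda}, $H$ and $\Delta H$ are bounded, so $H$ is bounded in $\mathcal C^{1,\alpha}$. The mean curvature equation then bounds the graph in $\mathcal C^{3,\alpha}$, and iteration gives $(i)$.

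For $(ii)$, let $y'$ maximize $(t-|y'-y|)\,|B|(y')$ and put $\kappa=|B|(y')$. Then $\Ba_{1/(2\kappa)}(y')\subset\Ba_t(y)$, and $|B|\le2\kappa$ on the smaller ball. By $(i)$, $|B|\ge\kappa/2$ on an intrinsic disc of radius $c/\kappa$ about $y'$.
\end{proof}

Consider a blow-up of Hawking spheres $\Sigma_j$ with $\WW\le\Lambda$. Let $V$ be $\R^3$ or the exterior of a closed ball, and let $V_j$ be open sets exhausting $V$. Let $\Sigma_j'$ be a union of components of $\Sigma_j\cap V_j$ whose curvature is locally uniformly bounded in $V$. By Lemma \ref{regularity}, \eqref{mono} and the standard compactness theorem for immersions (see \cite{Breu}), a subsequence of $\Sigma'_j$ converges smoothly to a proper immersion $L\to V$. We call it a \emph{limit surface}.

The surface $L$ may be disconnected or empty. Its sheets are counted with multiplicity, so that compact parts of $L$ correspond diffeomorphically to parts of $\Sigma'_j$. It solves the Willmore equation $\Delta H+H|\Bo|^2=0$, has $\int|B|^2d\mu<\infty$, and inherits the bounds \eqref{mono}. It has no transversal self-intersections, since these would persist on $\Sigma_j$.

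We use the following two published results.

\begin{theorem}[Bryant \cite{Bry}]\label{bryant}
An immersed Willmore sphere in $\R^3$ is either round or, after a M\"obius transformation, the compactification of a complete nonflat minimal surface with finitely many embedded planar ends.
\end{theorem}

\begin{theorem}[Kuwert and Sch\"atzle \cite{KS}; see also \cite{BR}]\label{ks}
Let $\Sigma\subset\R^3\setminus\{0\}$ be an embedded Willmore punctured disc whose puncture is mapped to $0$. Assume that it has area density one at $0$ and that $\int|B|^2d\mu<\infty$. Then near $0$ the set $\Sigma\cup\{0\}$ is a $\mathcal C^{1,\alpha}$ graph for every $\alpha<1$, and $|B|(y)\le C_\gamma|y|^{-\gamma}$ for every $\gamma>0$.
\end{theorem}

We also need the conservation law associated with vertical translations, as in \cite{KS,Riv}. On a surface in $\R^3$ let
\begin{equation}\label{Y}
Y=\nu_3\nabla H-H\Bo(e_3^\top).
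\end{equation}
This field does not depend on the orientation. The Codazzi equation $\diver\Bo=\frac12\nabla H$ gives
\begin{equation}\label{divY}
\diver_\Sigma Y=\nu_3\big(\Delta H+H|\Bo|^2\big).
\end{equation}
Recall that the inversion $\iota(x)=x/|x|^2$ preserves the Willmore equation.

\begin{lemma}\label{ends}
Outside a large ball, a limit surface is a finite union of embedded annuli $E$, each satisfying $|E\cap\Ba_\rho|/(\pi\rho^2)\to1$. Near $0$, the set $\iota(E)\cup\{0\}$ is the graph of a $\mathcal C^1$ function $w$ over its tangent plane. If coordinates are chosen so that this plane is horizontal, there is a number $h=h(E)$, the \emph{residue}, with the following properties.

$(i)$ If $h=0$, then $w$ is smooth at $0$.

$(ii)$ The mean of $w$ over the circle of radius $\sigma$ is $\frac h4\sigma^2\log(1/\sigma)+\OO(\sigma^2)$.

$(iii)$ The outward flux of $Y$ through a small loop around $0$ on $\iota(E)$ is $2\pi h$.
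\end{lemma}

\begin{proof}
Since $\int|B|^2d\mu<\infty$, Lemma \ref{regularity} gives $|x|^{n+1}|\nabla^nB|\to0$ at infinity. The function $\langle x,\nu\rangle/|x|$ then has gradient $\OO(1/|x|)$, so it tends to zero by \eqref{mono}. Hence $|x|$ has no critical points outside a compact set. By properness, this part of the surface is a finite union of annuli $E$.

By the same estimates and the area bound, the blow-downs of $E$ subconverge to planes through the origin with finite multiplicity. So for large $\rho$ the curve $\rho^{-1}(E\cap\partial\Ba_\rho)$ is $\mathcal C^1$ close to a great circle covered finitely many times. It is also a $\mathcal C^1$ limit of simple closed curves in the sphere, so the circle is covered once. Thus $E$ is embedded with density one at infinity, and $\iota(E)$ has density one at $0$.

Under inversion, $|\Bo|^2d\mu$ is invariant and $H^2d\mu$ becomes $(H-4\langle x,\nu\rangle/|x|^2)^2d\mu$. By \eqref{mono}, $\iota(E)$ has finite total curvature, so Theorem \ref{ks} applies.

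Orient $\iota(E)$ upwards and take $\mathcal C^{1,\alpha}$ isothermal coordinates $\zeta$ centred at the puncture. Then $H=\OO(|\zeta|^{-\gamma})$, and the Willmore equation gives $\Delta_\zeta H=\OO(|\zeta|^{-3\gamma})$. For small $\gamma$ it follows that
\[
H=h\log|\zeta|+(\text{a }\mathcal C^{1}\text{ function})
\]
for some constant $h$. If $h=0$, elliptic regularity gives $(i)$. The mean curvature equation gives $\Delta w=h\log(1/|y|)+\OO(1)$, and integrating the circular mean gives $(ii)$. Finally, the flux of $Y$ does not depend on the loop, by \eqref{divY}. Letting the loop shrink, and using $\nu_3\to1$ and $H\Bo=\OO(|y|^{-2\gamma})$, we obtain $(iii)$.
\end{proof}

\begin{lemma}\label{closeup}
Let $L$ be a component of a limit surface in $\R^3$, with $0\notin L$. If all its ends have residue zero, then $L$ is a plane or a round sphere.
\end{lemma}

\begin{proof}
By Lemma \ref{ends}$(i)$, $\iota(L)$ extends to a closed immersed Willmore surface. It is a sphere, because compact parts of $L$ embed in $\Sp$. It has no transversal self-intersections: these occur along curves, so they would be present on $L$.

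If it were not round, the ends of the minimal surface in Theorem \ref{bryant} would therefore all be parallel. The height function would then be bounded and harmonic on a finitely punctured sphere, hence constant. This contradicts the fact that the minimal surface is not flat.
\end{proof}

\end{document}
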